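\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\Bn}{\mathbb{B}^{n}}
\newcommand{\bv}{\operatorname{bv}}

\begin{document}

\title[A short proof of the boundary value theorem on the sphere]{A short proof of the ultradistributional boundary value theorem for harmonic functions on the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 31B25, 46F20; Secondary 46F05, 46F15.}
\keywords{Harmonic functions; boundary values; Poisson kernel; ultradistributions; analytic functionals.}

\begin{abstract}
Vu\v{c}kovi\'{c} and Vindas found the growth condition under which a harmonic function on the unit ball has ultradistributional boundary values. We give a short proof of their theorem, and of the fact that the boundary value mapping is a topological isomorphism. The proof rests on two elementary inequalities and needs no description of the spaces involved by spherical harmonic expansions. It covers Roumieu and Beurling classes, quasianalytic or not, and it allows the hypothesis $(M.2)$ on the weight sequence to be weakened to $(M.2)'$.
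\end{abstract}

\maketitle

\section{Introduction}

The rate at which a harmonic function grows near the boundary determines the space in which it has boundary values. For the unit ball $\Bn$ and distributions on the sphere $\Sp$, this was made precise by Estrada and Kanwal \cite{EK}. Vu\v{c}kovi\'{c} and Vindas \cite[Thms.~5.3 and 5.5]{VV} treated ultradistributions of class $\{M_p\}$ and $(M_p)$, analytic functionals included. They showed that a harmonic function $U$ has boundary values of such a class exactly when
\[
|U(x)|\leq C_h\sup_{p\in\mathbb{N}}\frac{p!}{M_p}\left(\frac{h}{1-|x|}\right)^{p},\quad x\in\Bn,
\]
for each $h>0$ or for some $h>0$, respectively. Flat boundaries were studied by Komatsu \cite{Komatsu91}, and more recently by Debrouwere and Vindas \cite{DV} and by Debrouwere and Kalmes \cite{DK}. The last two articles proceed by constructing extensions of test functions that almost solve the equation. For the sphere, the proof in \cite{VV} is the only one we know of.

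That proof has several stages. Derivatives of spherical harmonics are first estimated in spherical coordinates, using the multivariate Fa\`{a} di Bruno formula and bounds for Stirling numbers. Combined with the invariance of ultradifferentiability under analytic changes of variables, this characterizes the test functions by their spherical harmonic expansions. Ultradistributions are then characterized by duality. Lastly, the bounds on the expansions are translated into growth conditions, in one direction by means of a lemma of Petzsche and Vogt \cite{PV}.

The aim of this article is to prove the theorem without the first three stages, and with a direct computation in place of the last. Necessity of the growth condition comes from Cauchy's inequalities for the Poisson kernel, with no series at all. For sufficiency we write $U(r\omega)=\sum r^jY_j(\omega)$ and show that $\int Y_j\varphi=O(j^{-2})$ for every test function $\varphi$. A single integer $p=p(j)$ tells us both on which sphere to evaluate $U$ and how often to differentiate $\varphi$. These two estimates occupy Section \ref{section estimates}. In Section \ref{section bv} we deduce the theorem from them. Composing the two estimates also gives the convergence of Poisson integrals in the test function space, and hence the isomorphism. Apart from this we use only textbook facts on harmonic functions and locally convex spaces. As in the flat setting of \cite{DV}, the condition $(M.2)'$ suffices, whereas \cite{VV} assumes $(M.2)$.

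Several of the ideas are borrowed. Bounding the transform of a functional by estimating derivatives of the kernel is the classical method for flat boundaries (cf.\ \cite{DV,Komatsu,Komatsu91}). From \cite{VV} we retain the estimation of $Y_j$ on a well chosen inner sphere and the use of powers of the Laplacian on $\varphi$ (cf.\ also \cite{Seeley}). Working at the index where an associated function is attained is a device used by Dyn'kin \cite{Dynkin} and in \cite{DV}. Our inequality \eqref{central} is an explicit substitute for the Petzsche--Vogt lemma; comparisons of this kind without $(M.2)$ are known, see \cite[Sect.~3]{JSS}.

\section{Preliminaries}

Let $n\geq2$. We write $\langle g,\varphi\rangle=\int_{\Sp}g\varphi\,d\omega$, with respect to surface measure, and all $L^q$-norms are taken over $\Sp$. The letter $C$ denotes constants that depend only on $n$ and the weight sequence, while $C_h$ may depend on $h$ as well.

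\subsection{Harmonic functions and spherical harmonics}
The following facts can be found in \cite[Chaps.~1 and 5]{Axler} and \cite{Seeley}. The Poisson kernel is
\[
P_x(\xi)=\frac{1}{|\Sp|}\,\frac{1-|x|^2}{|x-\xi|^n},\quad x\in\Bn,\ \xi\in\Sp .
\]
If $U$ is harmonic on $\Bn$ and $0\leq r<1$, we set $U_r(\omega)=U(r\omega)$ for $\omega\in\Sp$. Poisson's formula then reads $U(rx)=\langle U_r,P_x\rangle$. There are spherical harmonics $Y_j$ of degree $j$ such that $U_r=\sum_{j\geq0}r^jY_j$, uniformly on $\Sp$ for each $r<1$. They are mutually orthogonal, so
\begin{equation}\label{bessel}
r^j\|Y_j\|_{L^2}\leq\|U_r\|_{L^2}.
\end{equation}
The Laplace--Beltrami operator $\Delta_{\Sp}$ is symmetric, $\Delta_{\Sp}Y_j=-j(j+n-2)Y_j$, and in polar coordinates
\begin{equation}\label{polar}
\Delta\bigl(r^a\psi(\omega)\bigr)=r^{a-2}\bigl(\Delta_{\Sp}+a(a+n-2)\bigr)\psi(\omega).
\end{equation}

\subsection{Weight sequences}
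We fix a sequence of positive numbers $(M_p)_{p\in\mathbb{N}}$ with $M_0=1$ such that
\begin{itemize}
\item[$(M.1)^{\ast}$] $\mu_p=M_p/(pM_{p-1})$, $p\geq1$, is non-decreasing, that is, $M_p/p!$ is log-convex;
\item[$(M.2)'$] $M_{p+1}\leq AH^pM_p$, $p\in\mathbb{N}$, with constants $A,H\geq1$.
\end{itemize}
Iteration of $(M.2)'$ gives $B\geq 1$ with
\begin{equation}\label{shift}
M_{p+i}\leq B^{p+1}M_p,\quad p\in\mathbb{N},\ 0\leq i\leq n+1.
\end{equation}
Define the non-decreasing function $M^{\ast}:(0,\infty)\to[0,\infty]$ by
\[
e^{M^{\ast}(s)}=\sup_{k\in\mathbb{N}}\frac{k!\,s^k}{M_k},
\]
and let $\mu=\lim\mu_p\in(0,\infty]$. The quotient of the terms with indices $k+1$ and $k$ in this supremum is $s/\mu_{k+1}$. Hence $M^{\ast}(s)$ is finite for $s<\mu$ and infinite for $s>\mu$. In the Beurling case we assume, as in \cite{VV}, the condition $(NA)$. It says that $M^{\ast}$ is finite everywhere, or equivalently that $\mu=\infty$.

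\subsection{Ultradistributions and weighted spaces of harmonic functions}
For $\varphi\in C^{\infty}(\Sp)$, put $\varphi^{\upharpoonright}(y)=\varphi(y/|y|)$ and let $\partial^{\alpha}_{\Sp}\varphi$ be the restriction of $\partial^{\alpha}\varphi^{\upharpoonright}$ to $\Sp$. The Banach space $\mathcal{E}_h$, $h>0$, consists of those $\varphi$ for which
\[
\|\varphi\|_h=\sup_{\alpha\in\mathbb{N}^n}\frac{h^{|\alpha|}\|\partial^{\alpha}_{\Sp}\varphi\|_{L^{\infty}}}{M_{|\alpha|}}
\]
is finite. The Roumieu and Beurling test function spaces are
\[
\mathcal{E}^{\{M_p\}}(\Sp)=\varinjlim_{h\to0^+}\mathcal{E}_h
\quad\mbox{and}\quad
\mathcal{E}^{(M_p)}(\Sp)=\varprojlim_{h\to\infty}\mathcal{E}_h .
\]
The symbol $\ast$ stands for $\{M_p\}$ or $(M_p)$. Where the two cases differ, the Beurling version is given in parentheses. The ultradistribution space ${\mathcal{E}^{\ast}}'(\Sp)$ is the strong dual of $\mathcal{E}^{\ast}(\Sp)$. By the definition of these topologies, a family of linear functionals is equicontinuous if and only if for each small $h>0$ (for some $h>0$) there is $K$ such that all its members $f$ satisfy
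\begin{equation}\label{equi}
|\langle f,\varphi\rangle|\leq K\|\varphi\|_h,\quad \varphi\in\mathcal{E}^{\ast}(\Sp).
\end{equation}
Equicontinuous families are strongly bounded.

For a function $U$ on $\Bn$ we set, with $e^{-\infty}=0$,
\[
N_h(U)=\sup_{x\in\Bn}|U(x)|\,e^{-M^{\ast}\left(\frac{h}{1-|x|}\right)}.
\]
This is non-increasing in $h$. The space $\mathcal{H}^{\ast}(\Bn)$ consists of the harmonic functions with $N_h(U)<\infty$ for each $h>0$ (for some $h>0$). It carries the metrizable topology given by all the seminorms $N_h$ (the inductive limit topology of the Banach spaces with norms $N_h$).

\section{Estimates for the Poisson kernel and for spherical harmonic components}
\label{section estimates}

Our first estimate bounds the test function norms of the Poisson kernel by the weights that define $\mathcal{H}^{\ast}(\Bn)$.

\begin{lemma}\label{lemma kernel}
There is $L_1>0$ such that, for all $h>0$ and $x\in\Bn$,
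\[
\|P_x\|_h\leq C_h\,e^{M^{\ast}\left(\frac{L_1h}{1-|x|}\right)}.
\]
In particular, $P_x\in\mathcal{E}^{\ast}(\Sp)$.
\end{lemma}

\begin{proof}
Let $q(z)=z_1^2+\dots+z_n^2$. The mapping $F(z)=z/\sqrt{q(z)}$ is holomorphic, with bounded derivative, on a neighborhood of $\Sp$ in $\mathbb{C}^n$, and it fixes each point of $\Sp$. So there is $c=c(n)>0$ with the following property: if $\xi\in\Sp$ and $0<d\leq2$, then $F$ is holomorphic on the polydisc $D=\{z:\max_i|z_i-\xi_i|<cd\}$ and $w=F(z)-\xi$ satisfies $|w|\leq d/5$ there. Take $d=|x-\xi|$. On $D$, the function
\[
q(F(z)-x)=d^2+2(\xi-x)\cdot w+q(w)
\]
has real part at least $(1-\frac25-\frac1{25})d^2>d^2/2$. Thus $|\Sp|^{-1}(1-|x|^2)\,q(F(z)-x)^{-n/2}$ is a holomorphic extension of $P_x^{\upharpoonright}$ to $D$, bounded by $2^{n/2}P_x(\xi)$. Cauchy's inequalities give
\begin{equation}\label{cauchy}
|\partial^{\alpha}_{\Sp}P_x(\xi)|\leq\frac{2^{n/2}\,\alpha!}{(c|x-\xi|)^{|\alpha|}}\,P_x(\xi).
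\end{equation}
Now let $p=|\alpha|$ and $L_1=B/c$. Using $|x-\xi|\geq1-|x|$ and then \eqref{shift}, we get
\[
\frac{h^p\|\partial^{\alpha}_{\Sp}P_x\|_{L^{\infty}}}{M_p}
\leq C\,\frac{p!\,(h/c)^p}{M_p(1-|x|)^{p+n}}
\leq C_h\,\frac{(p+n)!}{M_{p+n}}\left(\frac{L_1h}{1-|x|}\right)^{p+n}.
\]
This proves the bound. It is finite for small $h$ (for all $h$), whence the last assertion.
\end{proof}

The second estimate goes in the opposite direction.

\begin{lemma}\label{lemma terms}
There is $L_2>0$ with the following property. Let $0<h<\mu/4$, let $U(r\omega)=\sum r^jY_j(\omega)$ be harmonic on $\Bn$ with $N_h(U)<\infty$, and let $\varphi\in\mathcal{E}_{L_2h}$. Then
\[
|\langle Y_j,\varphi\rangle|\leq\frac{C_h}{(j+1)^2}\,N_h(U)\,\|\varphi\|_{L_2h},\quad j\in\mathbb{N}.
\]
\end{lemma}

\begin{proof}
We take $L_2=4e\sqrt{n}B$ and may assume that $N_h(U)\leq1$ and $\|\varphi\|_{L_2h}\leq1$. For $j\geq1$, put $t=2hj$ and let $p=p(j)\geq 0$ be the least integer with
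\[
t\leq M_{p+1}/M_p=(p+1)\mu_{p+1}.
\]
Then $p\to\infty$ as $j\to\infty$, and $p\mu_p<2hj$ once $p\geq1$. Hence $\limsup p/j\leq2h/\mu<1/2$, so that $p+3\leq j/2$ for all $j\geq j_0=j_0(h)$. For the finitely many $j<j_0$ the lemma follows from \eqref{bessel} with $r=1/2$, since $M^{\ast}(2h)<\infty$. From now on $j\geq j_0$.

We first estimate $Y_j$. Let $s=t/(p+1)$. As $s\leq\mu_{p+1}$, the terms $k!s^k/M_k$ do not increase from $k=p$ on, by $(M.1)^{\ast}$. For $k\leq p$ we have $k!s^k\leq t^k$, and $t^k/M_k$ increases up to $k=p$ because $p$ is minimal. Therefore
\begin{equation}\label{central}
e^{M^{\ast}(s)}\leq t^p/M_p .
\end{equation}
The radius $r=j/(j+p+1)$ satisfies $r^{-j}\leq e^{p+1}$ and $h/(1-r)\leq s$. So \eqref{bessel} and \eqref{central} yield
\begin{equation}\label{size}
\|Y_j\|_{L^2}\leq C\,(et)^p/M_p .
\end{equation}

Next we differentiate $\varphi$. Let $m$ be the even number among $p+2$ and $p+3$. Applying \eqref{polar} with $a=0,-2,\dots,2-m$ and moving $\Delta_{\Sp}$ onto $Y_j$, we find
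\[
\int_{\Sp}Y_j\,\Delta^{m/2}\varphi^{\upharpoonright}\,d\omega
=(-1)^{m/2}\,\langle Y_j,\varphi\rangle\prod_{i=0}^{m/2-1}(j+2i)(j+n-2-2i).
\]
Each of the $m$ factors in the product is at least $j/2$, because $m\leq j/2$. Moreover, $\Delta^{m/2}$ is a sum of $n^{m/2}$ partial derivatives of order $m$. Hence
\[
|\langle Y_j,\varphi\rangle|\leq C\,\|Y_j\|_{L^2}\left(\frac{2\sqrt{n}}{L_2hj}\right)^{m}M_m=C\,\|Y_j\|_{L^2}\frac{M_m}{(eBt)^m}.
\]
By \eqref{size} and \eqref{shift}, the right-hand side is at most $C(eBt)^{p-m}\leq C_hj^{-2}$.
\end{proof}

\section{Boundary values and the Poisson transform}
\label{section bv}

A harmonic function $U$ on $\Bn$ is said to have the boundary value $f=\bv(U)$ in ${\mathcal{E}^{\ast}}'(\Sp)$ if $U_r\to f$ in that space as $r\to1^-$. The proof below shows that weak and strong convergence lead to the same notion. By Lemma \ref{lemma kernel}, every $f\in{\mathcal{E}^{\ast}}'(\Sp)$ has a Poisson transform $P[f](x)=\langle f,P_x\rangle$, and \eqref{equi} implies
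\begin{equation}\label{growth of P}
N_{L_1h}(P[f])\leq C_hK .
\end{equation}

We can now prove \cite[Thm.~5.3]{VV}, with $(M.2)'$ in place of $(M.2)$.

\begin{theorem}\label{main}
Let $M_p$ satisfy $(M.1)^{\ast}$ and $(M.2)'$, and also $(NA)$ in the Beurling case. A harmonic function $U$ on $\Bn$ has a boundary value $f$ in ${\mathcal{E}^{\{M_p\}}}'(\Sp)$ (in ${\mathcal{E}^{(M_p)}}'(\Sp)$) if and only if for each $h>0$ (for some $h>0$) there is $K>0$ with
\begin{equation}\label{growth}
|U(x)|\leq Ke^{M^{\ast}\left(\frac{h}{1-|x|}\right)},\quad x\in\Bn .
\end{equation}
When this holds, $U=P[f]$.
\end{theorem}

\begin{proof}
Suppose that $U_r\to f$ weakly. Letting $r\to1^-$ in $U(rx)=\langle U_r,P_x\rangle$, we obtain $U=P[f]$, and \eqref{growth} follows from \eqref{growth of P}.

Conversely, suppose that $U(r\omega)=\sum r^jY_j(\omega)$ satisfies \eqref{growth}, and define
\[
\langle f,\varphi\rangle=\sum_{j=0}^{\infty}\langle Y_j,\varphi\rangle,\quad\varphi\in\mathcal{E}^{\ast}(\Sp).
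\]
By Lemma \ref{lemma terms}, the series converges and, for each small $h$ (for some $h$),
\begin{equation}\label{bound for f}
|\langle f,\varphi\rangle|\leq C_hN_h(U)\|\varphi\|_{L_2h}.
\end{equation}
Thus $f\in{\mathcal{E}^{\ast}}'(\Sp)$. With $\varepsilon(r)=\sum_{j}(1-r^j)/(j+1)^2$, the same lemma gives
\begin{equation}\label{rate}
\sum_{j=0}^{\infty}(1-r^j)|\langle Y_j,\varphi\rangle|\leq C_h\,\varepsilon(r)N_h(U)\|\varphi\|_{L_2h}.
\end{equation}
The left-hand side dominates $|\langle f-U_r,\varphi\rangle|$. So the functionals $(f-U_r)/\varepsilon(r)$, $0\leq r<1$, are equicontinuous and hence strongly bounded. Since $\varepsilon(r)\to0$ as $r\to1^-$, we conclude that $U_r\to f$ strongly.
\end{proof}

For $M_p=p!$ and $h<1$ one has $N_h(U)=\sup_{|x|\leq1-h}|U(x)|$, so that \eqref{growth} is no restriction. This recovers \cite[Cor.~5.4]{VV}.

\begin{corollary}
Every harmonic function on $\Bn$ has a boundary value in the space of analytic functionals on $\Sp$, and is the Poisson transform of that boundary value.
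\end{corollary}

The topological form of the theorem, \cite[Thm.~5.5]{VV}, requires no further estimate.

\begin{theorem}\label{iso}
Under the hypotheses of Theorem \ref{main}, $\bv:\mathcal{H}^{\ast}(\Bn)\to{\mathcal{E}^{\ast}}'(\Sp)$ is an isomorphism of locally convex spaces, and its inverse is $P$.
\end{theorem}

\begin{proof}
We know that $P[\bv(U)]=U$. To obtain bijectivity, we fix $f\in{\mathcal{E}^{\ast}}'(\Sp)$ and show that $P[f]$ is harmonic with boundary value $f$.

Let $x$ range over a compact subset of $\Bn$. By Lemma \ref{lemma kernel}, $\|P_x\|_{2h}$ is bounded for small $h$ (for all $h$), so the terms of order greater than $k$ in $\|P_x\|_h$ are uniformly $O(2^{-k})$. Each $\partial^{\alpha}_{\Sp}P_x\in L^\infty$ depends continuously on $x$. Hence $x\mapsto P_x$ is continuous with values in $\mathcal{E}_h$, and $f$ commutes with integration in $x$ over compact sets. In particular, $P[f]$ is continuous and has the mean value property, so it is harmonic. Furthermore, for $\varphi\in\mathcal{E}^{\ast}(\Sp)$,
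\[
\langle P[f]_r,\varphi\rangle=\langle f,T_r\varphi\rangle,\quad\mbox{where}\quad
T_r\varphi(\xi)=\int_{\Sp}P_{r\omega}(\xi)\varphi(\omega)\,d\omega .
\]

It remains to see that $T_r\varphi\to\varphi$ in $\mathcal{E}^{\ast}(\Sp)$. Since $P_{r\omega}(\xi)=P_{r\xi}(\omega)$, the function $T_r\varphi$ is the classical Poisson integral of $\varphi$ at radius $r$, and it tends to $\varphi$ uniformly. Let $h$ be small (arbitrary). For fixed $\alpha$ and $\xi$, consider the harmonic function
\[
V(x)=\frac{h^{|\alpha|}}{M_{|\alpha|}}\,\partial^{\alpha}_{\Sp}P_x(\xi),
\quad\mbox{for which}\quad
\langle V_r,\varphi\rangle=\frac{h^{|\alpha|}}{M_{|\alpha|}}\,\partial^{\alpha}_{\Sp}T_r\varphi(\xi).
\]
Lemma \ref{lemma kernel} says that $N_{L_1h}(V)\leq C_h$, uniformly in $\alpha$ and $\xi$. By Lemma \ref{lemma terms}, the inequality \eqref{rate} holds with $V$ and $L_1h$ in place of $U$ and $h$. Its left-hand side then dominates $|\langle V_\rho-V_r,\varphi\rangle|$ for $r\leq\rho<1$. Taking the supremum over $\alpha$ and $\xi$, we get
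\[
\|T_{\rho}\varphi-T_r\varphi\|_h\leq C_h\,\varepsilon(r)\|\varphi\|_{L_1L_2h},\quad 0\leq r\leq\rho<1 .
\]
As $T_0\varphi$ is constant, the functions $T_r\varphi$ lie in $\mathcal{E}_h$ and converge there, necessarily to $\varphi$. Thus $\bv(P[f])=f$.

We turn to continuity. By \eqref{bound for f}, $\bv$ maps each bounded subset of the metrizable space $\mathcal{H}^{\{M_p\}}(\Bn)$ (the unit ball of each step of $\mathcal{H}^{(M_p)}(\Bn)$) to an equicontinuous set, so it is continuous. The inclusions $\mathcal{E}_{2h}\to\mathcal{E}_h$ are compact by the Arzel\`{a}--Ascoli theorem. Consequently $\mathcal{E}^{\ast}(\Sp)$ is a $(DFS)$-space (an $(FS)$-space), and such spaces are barrelled and have bornological strong duals \cite{Komatsu67}. Continuity of $P$ therefore amounts to its being bounded on equicontinuous sets, which is \eqref{growth of P}.
\end{proof}

\begin{remark}
The sequence $M_p=p!\,2^{p^2}$ satisfies our hypotheses but not the condition $(M.2)$, namely $M_{p+q}\leq AH^{p+q}M_pM_q$, assumed in \cite{VV}. Note also that $\mathcal{E}^{\ast}(\Sp)$, $\mathcal{H}^{\ast}(\Bn)$, $(M.2)'$, and $(NA)$ are unaffected if $M_p$ is replaced by a sequence $\widetilde{M}_p$ with $K^{-p}\leq\widetilde{M}_p/M_p\leq K^p$ for some $K\geq1$. It is thus enough that one such sequence satisfies $(M.1)^{\ast}$. This covers the variant of the theorem given in \cite[Rem.~5.6]{VV}.
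\end{remark}

\end{document}
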